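\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EX}{\mathbb{E}_X}
\newcommand{\GH}{\Gamma\backslash\HH^3}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\eps}{\epsilon}
\newcommand{\ms}{\langle r\rangle_{\fa\fb}}
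\newcommand{\Rab}{R_{\fa\fb}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title{Modular symbols in $\HH^3$ and the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Constantinescu's theorem that the modular symbols of a cofinite Kleinian group are asymptotically normal, including the first two moments with power-saving errors. We read off the characteristic function of the symbols from an explicit solution of the damped wave equation, which we control by one energy inequality. The proof needs no analytic continuation of Eisenstein series, no analytic perturbation theory and no contour integration. It also improves the rate of convergence to $O((\log X)^{-1/2})$ and gives a closed formula for the variance shift.
\end{abstract}

\maketitle

\section{Introduction}

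Let $f$ be a newform of weight $2$ for $\Gamma_0(q)$. Its modular symbols $\re\int_{i\infty}^{a/c}f(z)\,dz$ encode central values of twists of the $L$-function of $f$. With a view to ranks of elliptic curves over abelian fields, Mazur and Rubin \cite{MR} predicted that, as $a$ varies modulo a large $c$, these numbers are approximately Gaussian, with variance equal to a \emph{slope} times $\log c$ plus a \emph{shift}.

On average over $c$, this was proved by Petridis--Risager \cite{PR1}, \cite{PR2}, using Eisenstein series twisted by modular symbols. Their method was carried further by Nordentoft \cite{N} and zur Verth \cite{V}. Lee--Sun \cite{LS} and Bettin--Drappeau \cite{BD} gave proofs by transfer operators, and Kim--Lee--Lim \cite{KLL} developed that approach over the Euclidean imaginary quadratic fields. Recently T.~Kim and J.~Lee \cite{KL} obtained the Gaussian law for $\Gamma_0(q)$ without the average over $c$. The averaged theorem for an arbitrary cofinite Kleinian group, with a rate of convergence and the first two moments, is due to Constantinescu \cite{C}. The purpose of this paper is to give a simpler proof of it.

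Let $\Gamma\le\mathrm{PSL}_2(\C)$ be a discrete group with cusps and of finite covolume $V$. For a cusp $\fc$ we choose a scaling matrix $\sigma_\fc$, so that $\sigma_\fc\infty=\fc$. We write $\Gamma_\fc$ for the stabiliser of $\fc$ and $\Gamma_\fc'$ for its subgroup of unipotent elements. The group $\sigma_\fc^{-1}\Gamma'_\fc\sigma_\fc$ consists of the translations by a lattice $\Lambda_\fc\subset\C$, with period parallelogram $\cP_\fc$. Given two cusps $\fa$ and $\fb$, possibly equal, put
\[
\Rab(X)=\left\{\frac ac \bmod \Lambda_\fa\ :\ \begin{pmatrix}a&b\\c&d\end{pmatrix}\in\sigma_\fa^{-1}\Gamma\sigma_\fb,\ 0<|c|<X\right\},
\]
and let $\EX$ denote the average over $r\in\Rab(X)$. For a real cuspidal one-form $\alpha$ (Definition \ref{def:cusp}), with pointwise hyperbolic length $|\alpha|$, we set
\[
\ms=\int_\fb^{\sigma_\fa r}\alpha,\qquad \|\alpha\|_2^2=\int_{\GH}|\alpha|^2\dvol,\qquad A=\frac{\|\alpha\|_2^2}{V}.
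\]
To describe the variance shift, let $h$ be the real function of mean zero on $\GH$, with $h$ and $dh$ square-integrable, that solves
\begin{equation}\label{eq:h}
\Delta h=|\alpha|^2-A,
\end{equation}
and define
\begin{equation}\label{eq:k}
k_\fc=\frac1{|\cP_\fc|}\int_{\cP_\fc}\left(\Big(\int_\fc^{\sigma_\fc(z+j)}\alpha\Big)^2-2h\big(\sigma_\fc(z+j)\big)\right)dx_1dx_2 .
\end{equation}
Here $z+j$ is the point at height $1$ above $z=x_1+ix_2$.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{C}}]\label{thm:main}
Let $\alpha\ne0$ be a real cuspidal one-form for $\Gamma$, and put
\[
C_\alpha=\frac{2\|\alpha\|_2^2}{V},\qquad
D_{\alpha,\fa\fb}=\Big(\int_\fb^\fa\alpha\Big)^2+\frac{C_\alpha}4+k_\fa+k_\fb .
\]
There is $\delta>0$ such that the following hold as $X\to\infty$.
\begin{itemize}
\item[(a)] \emph{(Normal distribution)} Uniformly over all intervals $I\subset\R$,
\[
\frac{\#\big\{r\in\Rab(X):\ \ms/\sqrt{C_\alpha\log X}\in I\big\}}{\#\Rab(X)}
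=\frac1{\sqrt{2\pi}}\int_Ie^{-x^2/2}\,dx+O\big((\log X)^{-1/2}\big).
\]
\item[(b)] \emph{(First moment)} $\displaystyle \EX\ms=\int_\fb^\fa\alpha+O(X^{-\delta})$.
\item[(c)] \emph{(Second moment)} $\displaystyle \EX\ms^2=C_\alpha\log X+D_{\alpha,\fa\fb}+O(X^{-\delta})$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{C} the error in (a) is $O_\eps((\log X)^{-1/2+\eps})$, and the shift is expressed through an unevaluated Taylor coefficient. The exponent $-1/2$ is best possible when the periods of $\alpha$ form a discrete subgroup of $\R$. Indeed, the normalised symbols then miss an interval of length $\asymp(\log X)^{-1/2}$ next to the origin.
\end{remark}

\begin{remark}
The arXiv version of \cite{C} prints $C_\alpha=4A$ where we have $2A$. The difference comes from an arithmetic slip there. For the character $\exp(2\pi i\eps\int_P^{\gamma P}\alpha)$, \cite[Lemma 4.4]{C} gives the smallest eigenvalue as $\lambda_0=4\pi^2A\eps^2+O(|\eps|^3)$, in agreement with our Lemma \ref{lem:ground}. Solving $s_0(2-s_0)=\lambda_0$ gives $s_0=2-2\pi^2A\eps^2+O(|\eps|^3)$. So the expansion $s_0=2-\pi^2C_\alpha\eps^2+O(|\eps|^3)$ of \cite[Corollary 4.6]{C} holds with $C_\alpha=2A$. The value $4A$ belongs to $\HH^2$, where $\lambda_0=s_0(1-s_0)$.
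\end{remark}

As in \cite{C}, the theorem specialises to Bianchi groups.

\begin{corollary}\label{cor:bianchi}
Let $K$ be an imaginary quadratic field of class number one, $\fn$ a square-free ideal of $\OK$ and $\fd\mid\fn$. Let $\alpha\neq0$ be a real cuspidal one-form for $\Gamma_0(\fn)$, and write $\langle r\rangle=\int_\infty^r\alpha$. Let $r$ run over the reduced fractions $a/c\in K/\OK$ with $(c)+\fn=\fd$ and $0<|c|<X$. Then $\langle r\rangle/\sqrt{C_\alpha\log X}$ is asymptotically standard normal, and the mean of $\langle r\rangle^2$ is $C_\alpha\log X+D_\fd+O(X^{-\delta})$ for a constant $D_\fd$.
\end{corollary}

The proof in \cite{C} studies the Dirichlet series $\sum_r e^{i\eps\ms}|c|^{-2s}$. It continues this series by the theory of twisted Eisenstein series, bounds it on vertical lines by the Maa\ss--Selberg relations, follows its first pole and residue by Kato's perturbation theory, and shifts a contour. The related work \cite{CN} also rests on Eisenstein series. We replace these steps by three direct computations.
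\begin{enumerate}
\item A smoothed form of $\sum_{r\in\Rab(X)}e^{i\eps\ms}$ is, up to normalisation, the mean over one fixed horosphere of an explicit solution of $u''+2u'=\Delta u$ at time $2\log X$. The integral involved is that of an exact derivative.
\item If $dF=\alpha$, then $e^{i\eps F}(1+\eps^2h)$ is within $O(|\eps|^3)$ of the lowest eigenfunction of the twisted Laplacian. This yields the mean, the slope and the shift together.
\item The part of $u$ orthogonal to that eigenfunction loses energy exponentially fast.
\end{enumerate}
We assume only the description of $\GH$ as a compact set with cuspidal ends, textbook analysis (Sobolev spaces, elliptic regularity and the spectral theorem), and the Berry--Esseen inequality. The spectral gap is proved in Lemma \ref{lem:gap}, so nothing is quoted from the spectral theory of automorphic forms.

Several ideas are borrowed. From \cite{C} we keep the insight that the smallest twisted eigenvalue governs the characteristic function, and the use of the Berry--Esseen inequality. The second-order expansion of that eigenvalue goes back to Phillips--Sarnak \cite{PS} and Epstein \cite{E}. Counting orbit points by the wave equation is due to Lax--Phillips \cite{LP2}, and waves sent in from a cusp are basic to the scattering theory of Faddeev--Pavlov and Lax--Phillips, see \cite{LP1}. Approximate eigenfunctions, the energy of a damped wave and the use of Hardy's inequality in a cusp are standard, and the last step is the usual quasi-powers argument \cite{H}. Our contribution is the choice of wave in (1) and the way these tools are combined.

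Section 2 contains the geometric preliminaries. Sections 3, 4 and 5 carry out steps (1), (2) and (3). We deduce Theorem \ref{thm:main} in Section 6 and Corollary \ref{cor:bianchi} in Section 7.

\section{The geometry of $\GH$}

\subsection{Notation}
Points of $\HH^3$ are written $P=z+yj$ with $z=x_1+ix_2$ and $y>0$. The volume element is $d\mathrm{vol}=y^{-3}dx_1dx_2dy$, and $\Delta=y^2(\partial_{x_1}^2+\partial_{x_2}^2+\partial_y^2)-y\partial_y$. In particular,
\begin{equation}\label{eq:radial}
\Delta\big(g(\log y)\big)=(g''-2g')(\log y),\qquad |d\log y|=1 .
\end{equation}
After conjugating by $\sigma_\fa$, we assume that $\fa=\infty$ and that $\sigma_\fa$ is the identity. Implied constants may depend on $\Gamma$, $\alpha$ and the scaling matrices, but not on the parameters $X,t,\eps,\eta$.

We recall the following from \cite[Chapter 2]{EGM}. The index $[\Gamma_\fc:\Gamma_\fc']$ is finite, and $\sigma_\fc^{-1}\Gamma_\fc\sigma_\fc$ preserves $y$. For large $y_0$, any two $\Gamma$-translates of the horoball $\sigma_\fc\{y>y_0\}$ are equal or disjoint, and $\GH$ is the union of a compact set and finitely many disjoint ends $\Gamma_\fc\backslash\sigma_\fc\{y>y_0\}$.

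For a unitary character $\chi$ of $\Gamma$, let $L^2(\chi)$ be the Hilbert space of functions satisfying $f(\gamma P)=\chi(\gamma)f(P)$, with the \emph{normalised} inner product
\[
\ip fg=\frac1V\int_{\GH}f\bar g\dvol,\qquad \|f\|^2=\ip ff .
\]
We use the same notation for one-forms, with the pointwise inner product $[\cdot,\cdot]$ in the integrand. Let $H^1(\chi)$ be the Sobolev space of $f\in L^2(\chi)$ with $\|df\|<\infty$. Smooth functions of compact support modulo $\Gamma$ are dense in it. The form $\|df\|^2$ makes $-\Delta$ a nonnegative self-adjoint operator with domain $\{f\in H^1(\chi):\Delta f\in L^2(\chi)\}$, and $\ip{-\Delta f}{g}=\ip{df}{dg}$ for $f$ in this domain and $g\in H^1(\chi)$.

A compact set $\mathcal B\subset\HH^3$ meets $\gamma\mathcal B$ for only finitely many $\gamma\in\Gamma$. Hence, for functions and forms alike,
\begin{equation}\label{eq:local}
\|f\|_{L^2(\mathcal B)}\ll_{\mathcal B}\|f\| .
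\end{equation}
If $f$ is smooth and $\Gamma_\fc'$-invariant, its constant term at $\fc$ is
\[
\cM_\fc f(y)=\frac1{|\cP_\fc|}\int_{\cP_\fc}f\big(\sigma_\fc(z+yj)\big)\,dx_1dx_2 .
\]
By periodicity, $\cM_\fc$ commutes with $\Delta$. Suppose also that $f\in H^1(\chi)$. Applying $|g(1)|\le\int_1^2(|g|+|g'|)\,dy$ on vertical lines, and then \eqref{eq:local}, we obtain
\begin{equation}\label{eq:trace}
|\cM_\fc f(1)|\ll\|f\|+\|df\| .
\end{equation}

\begin{lemma}\label{lem:gap}
There is $0<\kappa<1$ such that $\|df\|^2\ge4\kappa\|f\|^2$ for all $f\in H^1(1)$ of mean zero.
\end{lemma}

\begin{proof}
By density it suffices to find, for each smooth $f$ of compact support on $\GH$, a constant $m$ with $\|f-m\|\ll\|df\|$. Let $g$ be a smooth function of $y>0$ that vanishes near $0$ and is eventually constant. Integration by parts gives $\int|g|^2y^{-3}dy=\re\int g'\bar g\,y^{-2}dy$, so by Cauchy--Schwarz
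\[
\int_0^\infty|g|^2\,\frac{dy}{y^3}\le\int_0^\infty|yg'|^2\,\frac{dy}{y^3}.
\]
Fix a smooth $\rho:\GH\to[0,1]$, supported in the ends and equal to $1$ outside a compact set. Fix a ball $\mathcal B\subset\HH^3$ whose image contains that set, and let $m$ be the mean of $f$ over $\mathcal B$. The last inequality, used on the vertical lines of each end, gives $\|\rho(f-m)\|\le\|d(\rho(f-m))\|$. Therefore
\[
\|f-m\|\le\|d(\rho(f-m))\|+\|(1-\rho)(f-m)\|\ll\|df\|+\|f-m\|_{L^2(\mathcal B)}\ll\|df\|,
\]
by Poincar\'e's inequality on a ball and \eqref{eq:local}.
\end{proof}

\subsection{Horoballs}
For a cusp $r=\gamma\fb$ in the orbit $\Gamma\fb$, define its height function by $Y_r(P)=y(\sigma_\fb^{-1}\gamma^{-1}P)$. This does not depend on the choice of $\gamma$, and $Y_{\gamma r}(\gamma P)=Y_r(P)$ for all $\gamma\in\Gamma$. If $\gamma\sigma_\fb$ has first column $(a,c)$ with $c\ne0$, then $r=a/c$, and the formula for the action on $\HH^3$ gives
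\begin{equation}\label{eq:height}
Y_r(z+yj)=\frac{y}{|c|^2\,(|z-r|^2+y^2)} .
\end{equation}
Thus $c(r):=|c|$ depends only on $r$ modulo $\Lambda_\fa$. With $\Rab=(\Gamma\fb\setminus\{\infty\})/\Lambda_\fa$, we have $\Rab(X)=\{r\in\Rab:c(r)<X\}$.

\begin{lemma}\label{lem:finite}
For each $T\geq0$, the number of $r\in\Gamma\fb$ with $Y_r(P)\ge e^{-T}$ is bounded independently of $P$. In particular, $\Rab(X)$ is finite.
\end{lemma}

\begin{proof}
Take $y_0\ge1$ so large that the horoballs $\{Y_r>y_0\}$ are disjoint. If $Y_r(P)\ge e^{-T}$, the horoball at $r$ contains a unit ball lying within distance $T+\log y_0+3$ of $P$. Comparing volumes proves the first claim. The second follows from \eqref{eq:height} with $P=j$ and $r\in\cP_\fa$.
\end{proof}

\subsection{Modular symbols}

\begin{definition}\label{def:cusp}
A cuspidal one-form is a $\Gamma$-invariant one-form $\alpha$ on $\HH^3$ which is harmonic (closed and coclosed), and such that for every cusp $\fc$ the coefficients of $\sigma_\fc^*\alpha$ decay rapidly as $y\to\infty$ and have mean zero over $\cP_\fc$ at each height.
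\end{definition}

In particular $|\alpha|$ is bounded. Since $|\alpha|^2-A$ has mean zero, Lemma \ref{lem:gap} and the Riesz representation theorem give a unique solution $h\in H^1(1)$ of \eqref{eq:h} with mean zero. It is real, and it is smooth by elliptic regularity.

Put $F(P)=\int_\fb^P\alpha$, so that $dF=\alpha$ and $\Delta F=0$. By rapid decay, $F$ extends to the cusps, and
\begin{equation}\label{eq:decay}
F\big(\sigma_\fc(z+yj)\big)=F(\fc)+O(1/y)\qquad(y\ge1).
\end{equation}
We have $\ms=F(r)$ and $F(\fb)=0$, and we write $\mu=F(\fa)=\int_\fb^\fa\alpha$. The derivative of $\cM_\fc F$ is the mean of the $dy$-coefficient of $\sigma_\fc^*\alpha$, which is zero. So
\begin{equation}\label{eq:meanF}
\cM_\fc F(y)=F(\fc).
\end{equation}
The invariance of $\alpha$ gives $F(\gamma P)=F(P)+F(\gamma\fb)$ for $\gamma\in\Gamma$, also when $P$ is a cusp. Hence, for real $\eps$,
\[
\chi_\eps(\gamma)=e^{i\eps F(\gamma\fb)}
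\]
is a unitary character which is trivial on the stabiliser of every cusp. Multiplication by $e^{i\eps F}$ maps $H^1(1)$ onto $H^1(\chi_\eps)$.

\begin{lemma}\label{lem:bound}
For $X\ge3$ and $r\in\Rab(X)$ we have $F(r)\ll\log X$.
\end{lemma}

\begin{proof}
The point $P=r+X^{-2}j$ has $Y_r(P)\ge1$. So \eqref{eq:decay} at $\fb$, translated by $\Gamma$, gives $F(r)=F(P)+O(1)$. By \eqref{eq:decay} at $\fa$, we have $F(r+j)\ll1$. Finally, $P$ and $r+j$ are at distance $2\log X$, and $|dF|$ is bounded.
\end{proof}

\section{A generating wave for modular symbols}

Fix a smooth nondecreasing function $\phi_1$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $0<\eta\le1$, let $\phi(x)=\phi_1(x/\eta)$. We want to evaluate the finite sum
\[
S(t,\eps)=\sum_{r\in\Rab}e^{i\eps F(r)}\,\phi\big(t-2\log c(r)\big).
\]
To this end we put $\psi=\phi'-\phi$ and define
\begin{equation}\label{eq:u}
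u(t,P)=e^{-2t}\sum_{r\in\Gamma\fb}e^{i\eps F(r)}\,\psi\big(t+\log Y_r(P)\big).
\end{equation}
We write $u(t)$ for $u(t,\cdot)$, and $u'$ for its derivative in $t$.

\begin{lemma}\label{lem:wave}
The map $t\mapsto u(t)$ is smooth with values in $H^1(\chi_\eps)$, and
\[
u''+2u'=\Delta u,\qquad \|u(0)\|+\|u'(0)\|+\|du(0)\|\ll\eta^{-2}.
\]
\end{lemma}

\begin{proof}
Replacing $r$ by $\gamma r$ shows that $u(t,\gamma P)=\chi_\eps(\gamma)u(t,P)$. Since $\psi$ vanishes on $(-\infty,-1]$, Lemma \ref{lem:finite} shows that for bounded $t$ the sum is locally finite, with a bounded number of nonzero terms at each point. We have $\psi^{(k)}\ll_k\eta^{-k-1}$ and $|d\log Y_r|=1$. So $u$, $du$ and all their $t$-derivatives are bounded on $\HH^3$, locally uniformly in $t$, and $|u|+|u'|+|du|\ll\eta^{-2}$ at $t=0$. As $V$ is finite, this gives the smoothness and the bound. By \eqref{eq:radial}, both $\Delta$ and $\partial_t^2+2\partial_t$ send $e^{-2t}\psi(t+\log Y_r)$ to $e^{-2t}(\psi''-2\psi')(t+\log Y_r)$.
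\end{proof}

The next computation is the reason for our choice of $\psi$.

\begin{lemma}\label{lem:count}
We have $\displaystyle e^{-2t}S(t,\eps)=\frac{|\cP_\fa|}{\pi}\,\big(\cM_\fa u(t)\big)(1)+O(\eta^{-1}e^{-2t})$.
\end{lemma}

\begin{proof}
The term $r=\infty$ of \eqref{eq:u}, if present, is $O(\eta^{-1}e^{-2t})$. We group the other terms into $\Lambda_\fa$-orbits. For each orbit, the integral over $\cP_\fa$ unfolds to an integral over $\C$. Put $\tau=t-2\log c(r)$ and substitute $1+|z-r|^2=e^x$. By \eqref{eq:height},
\begin{align*}
\int_\C\psi\big(t+\log Y_r(z+j)\big)\,dx_1dx_2&=\pi\int_0^\infty e^x(\phi'-\phi)(\tau-x)\,dx\\
&=\pi\Big[-e^x\phi(\tau-x)\Big]_{0}^{\infty}=\pi\phi(\tau).
\end{align*}
Multiply by $e^{-2t}e^{i\eps F(r)}$ and sum over $r\in\Rab$.
\end{proof}

\section{The lowest eigenfunction twisted by modular symbols}

From now on $|\eps|\le\eps_0$, where $\eps_0>0$ is a sufficiently small constant.

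\begin{lemma}\label{lem:ground}
There is a smooth $w\in H^1(\chi_\eps)$ with $\|w\|=1$ and $-\Delta w=s(2-s)w$, where $1<s\le2$, such that:
\begin{itemize}
\item[(i)] $\|dv\|^2\ge\kappa\|v\|^2$ for all $v\in H^1(\chi_\eps)$ orthogonal to $w$;
\item[(ii)] $s=2-\frac12A\eps^2+O(|\eps|^3)$;
\item[(iii)] for $\fc\in\{\fa,\fb\}$ and all $y>0$ we have $\cM_\fc w(y)=\beta_\fc\,y^{2-s}$, where
\[
\beta_\fc=e^{i\eps F(\fc)}\Big(1-\tfrac12k_\fc\eps^2+O(|\eps|^3)\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $-\Delta$ on $L^2(\chi_\eps)$ for the interval $[0,\kappa)$. The inequality
\begin{equation}\label{eq:gap}
\|dv\|^2\ge\kappa\|v\|^2
\end{equation}
holds for $v\in H^1(\chi_\eps)\cap\ker\Pi$, and fails for every nonzero $v$ in the range of $\Pi$. It also holds for all $v\in H^1(\chi_\eps)$ orthogonal to $e^{i\eps F}$. Indeed, such a $v$ is $e^{i\eps F}f$ with $f$ of mean zero, and Lemma \ref{lem:gap} gives
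\[
\|dv\|\ge\|df\|-|\eps|\sup|\alpha|\,\|f\|\ge\sqrt\kappa\,\|v\| .
\]
Hence $\Pi$ has rank at most one.

Now let $W=e^{i\eps F}(1+\eps^2h)\in H^1(\chi_\eps)$. Since $F$ is harmonic, $\Delta e^{i\eps F}=-\eps^2|\alpha|^2e^{i\eps F}$. The product rule and \eqref{eq:h} give
\[
Z:=(\Delta+A\eps^2)W=e^{i\eps F}\Big(2i\eps^3[\alpha,dh]+\eps^4(A-|\alpha|^2)h\Big),\qquad\text{so}\quad\|Z\|\ll|\eps|^3 .
\]
Put $W_1=W-\Pi W$. We may assume $A\eps_0^2\le\kappa/2$. Using \eqref{eq:gap} for $W_1$ in the first and last steps, we get
\[
\tfrac12\|dW_1\|^2\le\|dW_1\|^2-A\eps^2\|W_1\|^2=-\ip Z{W_1}\ll|\eps|^3\|dW_1\| .
\]
Thus $\|W_1\|+\|dW_1\|\ll|\eps|^3$. As $h$ has mean zero, $\|W\|^2=1+O(\eps^4)$, and so $\|\Pi W\|=1+O(\eps^4)$. Therefore $\Pi$ has rank exactly one, and $w=\Pi W/\|\Pi W\|$ is an eigenfunction of $-\Delta$, with eigenvalue $\lambda\in[0,\kappa)$. It is smooth by elliptic regularity, and it satisfies (i). From $\Pi Z=(A\eps^2-\lambda)\Pi W$ we get $\lambda=A\eps^2+O(|\eps|^3)$. This proves (ii), with $s=1+\sqrt{1-\lambda}$.

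The constant term $\cM_\fc w$ is annihilated by $\Delta+s(2-s)$, so by \eqref{eq:radial} it is a combination of $y^s$ and $y^{2-s}$. Since $w$ is square-integrable in the cusp, $y^s$ does not occur. Next, $w-W=(1-\|\Pi W\|)w-W_1$ has $H^1$-norm $O(|\eps|^3)$, so \eqref{eq:trace} gives
\[
\beta_\fc=\cM_\fc w(1)=\cM_\fc W(1)+O(|\eps|^3).
\]
With $G=F-F(\fc)$, we have, uniformly on compact sets,
\[
e^{-i\eps F(\fc)}W=1+i\eps G-\tfrac12\eps^2(G^2-2h)+O(|\eps|^3).
\]
Now (iii) follows from \eqref{eq:meanF} and \eqref{eq:k}.
\end{proof}

\section{The characteristic function}

Let $s$, $\beta_\fa$ and $\beta_\fb$ be as in Lemma \ref{lem:ground}, and put
\[
N=\frac{|\cP_\fa||\cP_\fb|}{\pi V\,[\Gamma_\fb:\Gamma_\fb']},\qquad \nu=\frac\kappa6 .
\]

\begin{proposition}\label{prop:sum}
Uniformly for $|\eps|\le\eps_0$ and $X\ge3$,
\[
\sum_{r\in\Rab(X)}e^{i\eps F(r)}=N\Big(1-\frac1s\Big)\beta_\fa\overline{\beta_\fb}\,X^{2s}+O(X^{4-\nu}).
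\]
\end{proposition}

\begin{proof}
Write $u(t)=p(t)w+v(t)$, where $p(t)=\ip{u(t)}{w}$.

\emph{The main term.} We unfold the sum over $\Gamma\fb=\Gamma/\Gamma_\fb$ in \eqref{eq:u}. This is permitted because the sum of the absolute values of the terms is bounded in $P$. By Lemma \ref{lem:ground}(iii),
\begin{align*}
p(t)&=\frac{e^{-2t}}V\int_{\Gamma_\fb\backslash\HH^3}\psi(t+\log Y_\fb)\,\overline w\dvol\\
&=\frac{e^{-2t}|\cP_\fb|}{V[\Gamma_\fb:\Gamma_\fb']}\int_0^\infty\psi(t+\log y)\,\overline{\beta_\fb}\,y^{2-s}\,\frac{dy}{y^3}
=\frac{\pi N}{|\cP_\fa|}\,\overline{\beta_\fb}\,e^{(s-2)t}\int_\R\psi(x)e^{-sx}\,dx .
\end{align*}
On integrating by parts, the last integral becomes $(1-1/s)\int\phi'(x)e^{-sx}dx=1-1/s+O(\eta)$.

\emph{The remainder.} As $w$ is an eigenfunction, projection onto $w$ commutes with $\Delta$. So $v$ also solves $v''+2v'=\Delta v$. Consider the energy
\[
E(t)=\|v'+v\|^2+\|v\|^2+\|dv\|^2 .
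\]
Since $(v'+v)'=\Delta v-v'$, we have
\[
\tfrac12E'=\re\big(\ip{\Delta v-v'}{v'+v}+\ip{v'}{v}+\ip{dv}{dv'}\big)=-\|v'\|^2-\|dv\|^2 .
\]
Because $v$ is orthogonal to $w$, Lemma \ref{lem:ground}(i) gives
\[
E\le2\|v'\|^2+3\|v\|^2+\|dv\|^2\le\frac4\kappa\big(\|v'\|^2+\|dv\|^2\big).
\]
Hence $E'\le-\kappa E/2$. Also $E(0)\ll\eta^{-4}$, by Lemma \ref{lem:wave} and $\|dw\|\le1$. By \eqref{eq:trace},
\[
\big(\cM_\fa v(t)\big)(1)\ll\sqrt{E(t)}\ll\eta^{-2}e^{-\kappa t/4}\qquad(t\ge0).
\]
Inserting both parts of $u$ into Lemma \ref{lem:count}, we find for $t\ge0$ that
\begin{equation}\label{eq:smooth}
S(t,\eps)=N\Big(1-\frac1s\Big)\beta_\fa\overline{\beta_\fb}\,e^{st}+O\Big(e^{2t}\big(\eta+\eta^{-2}e^{-\kappa t/4}\big)\Big).
\end{equation}

\emph{The sharp cutoff.} Take $t=2\log X$ and $\eta=X^{-\nu}$, so that the error in \eqref{eq:smooth} is $O(X^{4-\nu})$. For all real $x$ we have $|\mathbf 1_{x>0}-\phi(x)|\le\phi(x+2\eta)-\phi(x-2\eta)$. So the sum over $\Rab(X)$ differs from $S(t,\eps)$ by at most $S(t+2\eta,0)-S(t-2\eta,0)$. At $\eps=0$ the main term of \eqref{eq:smooth} is $Ne^{2t}/2$, so this difference is $O(X^{4-\nu})$ as well.
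\end{proof}

\begin{corollary}\label{cor:char}
Uniformly for $|\eps|\le\eps_0$ and large $X$,
\[
\EX e^{i\eps F(r)}=\exp\Big(i\mu\eps-\tfrac12\eps^2\big(C_\alpha\log X+D_{\alpha,\fa\fb}-\mu^2\big)+O(|\eps|^3\log X)\Big)+O(X^{-\nu}).
\]
\end{corollary}

\begin{proof}
The case $\eps=0$ of Proposition \ref{prop:sum} reads $\#\Rab(X)=NX^4/2+O(X^{4-\nu})$. Dividing, we get
\[
\EX e^{i\eps F(r)}=(2-2/s)\,\beta_\fa\overline{\beta_\fb}\,X^{2s-4}+O(X^{-\nu}).
\]
By Lemma \ref{lem:ground}, up to errors $O(|\eps|^3)$,
\[
\log(2-2/s)=-\tfrac14A\eps^2,\qquad
\log(\beta_\fa\overline{\beta_\fb})=i\mu\eps-\tfrac12(k_\fa+k_\fb)\eps^2,\qquad
2s-4=-A\eps^2 .
\]
Since $C_\alpha=2A$ and $D_{\alpha,\fa\fb}-\mu^2=A/2+k_\fa+k_\fb$, the claim follows.
\end{proof}

\section{Normal distribution and moments}

We use the Berry--Esseen inequality in the following form.

\begin{theorem}[{\cite[Theorem II.7.16]{T}}]\label{thm:BE}
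For a real random variable $U$ and $T>0$ we have, with an absolute implied constant,
\[
\sup_{x\in\R}\Big|\mathbb P(U\le x)-\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-\xi^2/2}d\xi\Big|\ll\frac1T+\int_{-T}^T\big|\mathbb E e^{i\xi U}-e^{-\xi^2/2}\big|\,\frac{d\xi}{|\xi|}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Put $B=\sqrt{C_\alpha\log X}$ and $J(\eps)=|\EX e^{i\eps F(r)}-e^{-B^2\eps^2/2}|$. We apply Theorem \ref{thm:BE} with $U=F(r)/B$ and $T=\eps_0B$. As the normal distribution function is continuous, the error in (a) is, for every interval $I$,
\begin{equation}\label{eq:BE}
\ll\frac1B+\int_{-\eps_0}^{\eps_0}J(\eps)\,\frac{d\eps}{|\eps|}.
\end{equation}
The exponent in Corollary \ref{cor:char} is $-B^2\eps^2/2+\theta$ with $\theta\ll|\eps|+B^2|\eps|^3$. For small enough $\eps_0$, independent of $X$, we have $|\theta|\le1+B^2\eps^2/4$. Then $|e^\theta-1|\le|\theta|e^{|\theta|}$ gives
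\[
J(\eps)\ll|\eps|\,(1+B^2\eps^2)\,e^{-B^2\eps^2/4}+X^{-\nu}.
\]
So the range $1/X\le|\eps|\le\eps_0$ contributes $O(B^{-1}+X^{-\nu}\log X)$ to \eqref{eq:BE}. For $|\eps|<1/X$, Lemma \ref{lem:bound} gives $J(\eps)\ll|\eps|\log X$, and this range contributes $O(X^{-1}\log X)$. The total is $O(1/B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
Take $\eps=X^{-\nu/3}$. We expand both sides of Corollary \ref{cor:char} by Taylor's formula, using Lemma \ref{lem:bound} on the left:
\[
1+i\eps\,\EX F(r)-\tfrac12\eps^2\,\EX F(r)^2=1+i\eps\mu-\tfrac12\eps^2\big(C_\alpha\log X+D_{\alpha,\fa\fb}\big)+O\big(\eps^3(\log X)^3\big).
\]
The imaginary parts give (b) and the real parts give (c), for any $0<\delta<\nu/3$.
\end{proof}

\section{Application to imaginary quadratic fields}

\begin{proof}[Proof of Corollary \ref{cor:bianchi}]
Write $\fd=(d)$. Take $\Gamma=\Gamma_0(\fn)$, $\fa=\infty$ and $\fb=1/d$, with $\sigma_\fa$ the identity and $\sigma_\fb=\left(\begin{smallmatrix}1&0\\d&1\end{smallmatrix}\right)$. Then $\Lambda_\fa=\OK$, and the first column of a matrix in $\Gamma\sigma_\fb$ is a coprime pair $(a,c)$ with $(c)+\fn=\fd$.

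Conversely, complete such a pair to a matrix $g=\left(\begin{smallmatrix}a&*\\c&e\end{smallmatrix}\right)\in\mathrm{SL}_2(\OK)$. We are free to change $e$ by a multiple of $c$. The lower left entry of $g\sigma_\fb^{-1}$ is $c-de$, which lies in $\fd$. Since $\fn$ is square-free, $cd$ is invertible modulo $\fn\fd^{-1}$, so we can choose $e$ to make this entry lie in $\fn$. Then $g\in\Gamma\sigma_\fb$.

Hence the fractions in the corollary form the set $\Rab(X)$, and $\langle r\rangle=\ms-\mu$. Theorem \ref{thm:main} gives both claims, with $D_\fd=C_\alpha/4+k_\fa+k_\fb$.
\end{proof}

\end{document}
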